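# Closed geodesics on compact orbifolds with generic metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove that a $C^\infty$-generic Riemannian metric on a compact orbifold of dimension $n\ge2$ has infinitely many closed geodesics whenever the orbifold fundamental group is finite or, more generally, residually finite. The orbifold need not be covered by a manifold, and its local groups are arbitrary. We also prove that if the fundamental group is finite and all closed geodesics are hyperbolic, then their number grows at least like the prime numbers.*

**Key words:** Closed geodesic, orbifold, generic metric, hyperbolic, equivariant Morse theory.

**2020 Mathematics Subject Classification:** 53C22, 58E10, 57R18.

## 1 Introduction and main results

A compact Riemannian manifold of dimension at least two with finite fundamental group carries infinitely many closed geodesics. For generic metrics this is due to Rademacher [Rad1], [Rad2]. For all metrics it was proved recently, first for spheres in [Ope] and then in general in [CDZ] and [WaY]. The recent proofs use that a closed geodesic never coincides with its own reverse. This fails on an orbifold with a local group of even order, where a geodesic can be reflected back along itself. The proofs for generic metrics use the homology of the free loop space relative to the constant loops, and on an orbifold these include loops twisted by the local groups. In this paper we solve the generic problem for orbifolds by an argument that needs no computation of this homology.

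Orbifolds are assumed to be connected, effective and without boundary; reflections are allowed in the local groups. We write $|Q|$ for the underlying space of $Q$ and $\pi_1(Q)$ for its orbifold fundamental group.

**Definition 1.1.** (cf. [GuH]) *Let $(Q,g)$ be a compact Riemannian orbifold with unit tangent bundle $SQ$. A* prime closed geodesic *is a periodic orbit $c$ of the geodesic flow on $|SQ|$, and its* length *$\ell(c)$ is its least period. Two such orbits are* geometrically distinct *if they differ even after reversing one of them. Let $N_g(T)$ be the number of geometrically distinct prime closed geodesics of length at most $T$.*

*We call $c$* hyperbolic *if its linearized Poincaré map has no eigenvalue of modulus one. A property holds for a* generic *metric if it holds on a countable intersection of open dense subsets of the Baire space of smooth metrics on $Q$, with the $C^\infty$-topology.*

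Our results are as follows.

**Theorem 1.2.** *Let $Q$ be a compact orbifold with $\dim Q\ge2$ whose fundamental group is finite or, more generally, residually finite. Then a generic Riemannian metric on $Q$ has infinitely many geometrically distinct prime closed geodesics.*

When all closed geodesics are hyperbolic, no genericity is needed and we obtain a growth rate.

**Theorem 1.3.** *Let $(Q,g)$ be a compact Riemannian orbifold with $\dim Q\ge2$ and finite fundamental group. If all its closed geodesics are hyperbolic, then*
$$\liminf_{T\to\infty}N_g(T)\,\frac{\log T}{T}>0 .$$
*In particular, a metric on $Q$ with finitely many prime closed geodesics has a non-hyperbolic one.*

**Remark 1.4.** In [GuH], Guruprasad and Haefliger developed Morse theory on the loop space of an orbifold. They proved that a closed geodesic exists when $\pi_1(Q)$ is finite, and they extended the theorems of Gromoll–Meyer and Bangert–Hingston. In [Lan], Lange found infinitely many closed geodesics on every compact Riemannian 2-orbifold. In [LaZ], Lange and Zwickler found one on every compact Riemannian orbifold of odd dimension.

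These results do not give infinitely many closed geodesics on, for example, a singular weighted projective space of complex dimension at least two. Such an orbifold is simply connected, is not covered by a manifold, and has singly generated rational cohomology. Theorem 1.2 applies to all of them.

**Remark 1.5.** For manifolds with the rational homotopy type of a compact rank one symmetric space, Theorem 1.3 is due to Hingston [Hin]. The idea of looking in the degrees $p$ and $2p$, for a large prime $p$, and of localizing at the $p$-fold iterates goes back to her work. We use it to show that a single cohomology class extends over a sublevel set. The map $\kappa$ of Section 2 is taken from Section 2 of [CDZ].

To pass from Theorem 1.3 to Theorem 1.2 we use the classical bifurcation caused by a jump of the Morse index. It replaces the bumpy metric theorem and the twist perturbations of Klingenberg–Takens [KlT]. This matters because the local groups can force multiple eigenvalues on the Poincaré map.

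**Remark 1.6.** We do not prove that *every* metric on an orbifold with finite fundamental group has infinitely many closed geodesics. The case of an infinite residually finite group is an adaptation of the argument for manifolds given in the introduction of [DuX]. The main content of Theorem 1.2 is the case of a finite group.

Throughout, $S^1=\mathbf R/\mathbf Z$, $p$ is an odd prime, and $C_p\subset S^1$ is the subgroup of order $p$. Cohomology has coefficients in $\mathbf F_p$ unless others are indicated. We write $H^*_{S^1}$ for Borel cohomology, and $u$ for the generator of $H^2(BS^1)$. We denote by $\nu$ the largest order of a local group of $Q$.

## 2 Critical point theory for closed geodesics on orbifolds

Let $(Q,g)$ be a compact Riemannian orbifold of dimension $n\ge 2$. The $H^1$-loops in $Q$ form a Hilbert orbifold, and we denote its underlying space by $\Lambda$. The circle acts on $\Lambda$ by rotation, and the components of $\Lambda$ correspond to the conjugacy classes of $\pi_1(Q)$. The energy $E(\alpha)=\int_0^1|\dot\alpha|^2dt$ is invariant and satisfies the Palais–Smale condition. Its critical points of positive energy are the closed geodesics. For these facts see [GuH]. We set
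$$\Lambda_a=\{\alpha\in\Lambda\mid \sqrt{E(\alpha)}\le a\},$$
and we use the words critical and regular for the values of $\sqrt E$. Thus the positive critical values are the lengths of closed geodesics.

A short loop lies in one chart. There it lifts to a curve with $\alpha(t+1)=h\alpha(t)$, for an element $h$ of the local group. This curve closes up after at most $\nu$ periods. Hence it is not a non-constant geodesic, and it has a Riemannian center of mass. So there is $a_0>0$ such that $(0,a_0]$ contains no critical value, and such that the center of mass defines a continuous $S^1$-invariant map
$$\beta:\Lambda_{a_0}\to|Q|. \tag{2.1}$$
It sends a constant loop to its image point.

Let $c$ be a prime closed geodesic, lifted to a unit speed geodesic $\mathbf R\to Q$, and put $\ell=\ell(c)$. Let $\Gamma_c$ be the group of isomorphisms from this geodesic to its time translates. There is an exact sequence
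$$1\to H\to\Gamma_c\xrightarrow{\ m\ }\mathbf Z\to1 ,$$
where $\gamma$ translates time by $m(\gamma)\ell$, and $H$ is the isotropy group of $\dot c(0)$. In particular $|H|\le\nu$.

An element $\gamma$ with $m(\gamma)\ge1$ closes up $c|_{[0,m(\gamma)\ell]}$ to a critical point of $E$. In this way the critical circles over $c$ correspond to the conjugacy classes of such elements. The symmetry group of the critical circle of $\gamma$ is the finite group
$$G_\gamma=Z(\gamma)/\langle\gamma\rangle,$$
where $Z(\gamma)$ is the centralizer in $\Gamma_c$. The homomorphism $G_\gamma\to S^1$ induced by $m(\cdot)/m(\gamma)$ has kernel $K_\gamma\cong H\cap Z(\gamma)$.

**Lemma 2.1.** *Fix $\tau\in\Gamma_c$ with $m(\tau)=1$, and let $m(\gamma)\ge1$.*

*(i) There is $r\ge1$ with $\gamma^r=\tau^{m(\gamma)r}$.*

*(ii) Let $p>\nu$. Then $p$ divides $|G_\gamma|$ if and only if it divides $m(\gamma)$. In that case $\gamma=\delta^p$ for a unique $\delta\in\Gamma_c$, and $Z(\delta)=Z(\gamma)$.*

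**Proof.** Let $N$ be the order of the automorphism of $H$ given by conjugation with $\tau$. It permutes at most $\nu$ elements, so the prime factors of $N$ are at most $\nu$. The element $\tau^N$ is central, and $F=\Gamma_c/\langle\tau^N\rangle$ has order $N|H|$. The group $\Gamma_c$ is the fiber product of $F$ and $\mathbf Z$ over $\mathbf Z/N$. This gives (i) with $r=|F|$.

Let $p>\nu$, so that $p\nmid|F|$. Every element of $F$ has a unique $p$-th root, and this root is one of its powers. Since $p$ is invertible modulo $N$, the claims about $\delta$ follow. Finally, $m(Z(\gamma))=d\mathbf Z$ for a divisor $d$ of $N$, and $|G_\gamma|=|K_\gamma|\,m(\gamma)/d$. ∎

The group $\Gamma_c$ acts on the normal vector fields along $c$ and commutes with the Jacobi operator. Let $P_\gamma$ be the action of $\gamma$ on the normal Jacobi fields. Up to inversion, it is the linearized Poincaré map. By Lemma 2.1 (i), the hyperbolicity of $P_\gamma$ does not depend on $\gamma$. We call $c$ *non-degenerate* if $1$ is not an eigenvalue of $P_\gamma$ for some $\gamma$ with $m(\gamma)\ge1$.

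For $\omega\in\mathbf C$ with $|\omega|=1$, consider the Hermitian form
$$h^{\gamma,\omega}(\xi)=\int_0^{m(\gamma)\ell}\big(|\xi'|^2-\langle R(\xi,\dot c)\dot c,\xi\rangle\big)\,dt$$
on the complex normal $H^1$-fields with $\gamma\xi=\omega\xi$. Its kernel is $\ker(P_\gamma-\omega)$. Its index $I_\gamma(\omega)$ is locally constant in $\omega$ where this kernel vanishes. The Morse index of $\gamma$ is $i(\gamma)=I_\gamma(1)$. Decomposing into eigenspaces of $\gamma$ gives Bott's formula [Bot]:
$$i(\gamma^r)=\sum_{\omega^r=1}I_\gamma(\omega). \tag{2.2}$$
If $c$ is hyperbolic, then $I_\gamma$ is constant, and so $i(\gamma^r)=r\,i(\gamma)$. Put $i(c)=i(\tau)$. Lemma 2.1 (i) now gives
$$i(\gamma)=m(\gamma)\,i(c)\qquad\text{for hyperbolic }c. \tag{2.3}$$

**Until the end of Proposition 2.2, all closed geodesics are hyperbolic and $p>\nu$.** Then all critical circles of positive energy are non-degenerate, and each $\Lambda_a$ contains finitely many of them. Let $V_\gamma$ be the span of the eigenfields of the Jacobi operator with negative eigenvalue and with $\gamma\xi=\xi$. It is a representation of $G_\gamma$ of dimension $i(\gamma)$. Using a small disc $D(V_\gamma)$ with boundary $S(V_\gamma)$, form the $S^1$-pair
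$$e_\gamma=S^1\times_{G_\gamma}\big(D(V_\gamma),S(V_\gamma)\big).$$
The exponential map sends it into $\Lambda$.

Let $a<b$ be positive regular values with exactly one critical value between them. The equivariant Morse lemma, applied in orbifold charts of $\Lambda$, shows that restriction to these discs gives isomorphisms
$$H^*_{S^1}(\Lambda_b,\Lambda_a)=\bigoplus_\gamma H^*_{S^1}(e_\gamma),\qquad H^*(\Lambda_b,\Lambda_a)=\bigoplus_\gamma H^*(e_\gamma). \tag{2.4}$$
The sums run over the critical circles on that level.

The pair $e_\gamma$ fibers over a circle with fiber $(D(V_\gamma),S(V_\gamma))/K_\gamma$, and $p\nmid|K_\gamma|$. Hence
$$H^r(e_\gamma)=0\quad\text{unless } r\in\{i(\gamma),i(\gamma)+1\}. \tag{2.5}$$
Since $p\nmid|K_\gamma|$, we also have $H^*_{S^1}(e_\gamma)=H^*_{G_\gamma}(D(V_\gamma),S(V_\gamma))$. The Thom isomorphism gives
$$H^j_{S^1}(e_\gamma)=H^{j-i(\gamma)}(G_\gamma;o_\gamma), \tag{2.6}$$
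where $o_\gamma$ is the orientation character of $V_\gamma$.

Next let $Y$ be an $S^1$-space, or pair, on which $C_p$ acts trivially. Write $H^*(BC_p)=\mathbf F_p[u]\otimes\bigwedge(\theta)$, with $\deg\theta=1$. The class $\theta$ restricts to a generator on the fiber of the circle bundle $BC_p\to BS^1$. By the Leray–Hirsch theorem,
$$H^*_{C_p}(Y)=H^*_{S^1}(Y)\oplus\theta H^*_{S^1}(Y).$$
On the other hand, $H^*_{C_p}(Y)=H^*(Y)\otimes H^*(BC_p)$. Dividing by $\theta$, we obtain a natural isomorphism
$$H^*_{S^1}(Y)\cong H^*(Y)[u]. \tag{2.7}$$

The iteration map $\psi(\alpha)(t)=\alpha(pt)$ sends $\Lambda_{a/p}$ into $\Lambda_a$. It is equivariant if $s\in S^1$ acts on its source as rotation by $ps$. Composing $\psi^*$ with (2.7) gives maps
$$\kappa:H^*_{S^1}(\Lambda_a)\to H^*(\Lambda_{a/p})[u],\qquad \kappa:H^*_{S^1}(\Lambda_b,\Lambda_a)\to H^*(\Lambda_{b/p},\Lambda_{a/p})[u].$$
They commute with restrictions and with coboundary maps. For a class $z$ of degree $j$, and for $r\le j$ with $r\equiv j \pmod 2$, let $\kappa_r(z)$ be the coefficient of $u^{(j-r)/2}$ in $\kappa(z)$. It is an ordinary cohomology class of degree $r$.

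If $a$ is a regular value, then so is $a/p$. By Lemma 2.1, $\delta\mapsto\delta^p$ is a bijection from the critical circles on a level $a/p$ to those critical circles $\gamma$ on the level $a$ with $p\mid m(\gamma)$. The map $\psi$ sends $e_\delta$ into $e_{\delta^p}$. So, in terms of (2.4), $\kappa$ vanishes on the summands with $p\nmid m(\gamma)$, and it maps $H^*_{S^1}(e_{\delta^p})$ to $H^*(e_\delta)[u]$.

**Proposition 2.2.** *(i) If $p\nmid m(\gamma)$, then $H^j_{S^1}(e_\gamma)=0$ for $j\ne i(\gamma)$.*

*(ii) If $\gamma=\delta^p$, then $H^j_{S^1}(e_\gamma)=0$ for $j<p\,i(\delta)$. For $j\ge p\,i(\delta)$ the map*
$$\kappa:H^j_{S^1}(e_\gamma)\longrightarrow\bigoplus_{r\le j,\ r\equiv j\ (2)}H^r(e_\delta)$$
*is an isomorphism.*

**Proof.** Part (i) follows from (2.6) and Lemma 2.1. The vanishing in (ii) follows from (2.3) and (2.6).

Put $G=G_\gamma$. The subgroup $C=\langle\delta\rangle/\langle\gamma\rangle$ is central of order $p$, and its fixed space in $V_\gamma$ is $V_\delta$. Write $V_\gamma=V_\delta\oplus W$. Since $p$ is odd, the rotation by which a generator of $C$ acts on $W$ defines a $G$-invariant complex structure on $W$. Hence $V_\gamma$ and $V_\delta$ have the same orientation character $o$.

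With the action used for the source of $\psi$, we have $e_\delta=S^1\times_G(D(V_\delta),S(V_\delta))$, and $\psi$ is induced by the inclusion $V_\delta\subset V_\gamma$. Thus $\psi^*$ is multiplication by the Euler class of $W$:
$$H^{j-i(\gamma)}(G;o)\longrightarrow H^{j-i(\delta)}(G;o). \tag{2.8}$$

The group $G$ is an extension of a cyclic group by $K_\gamma$, whose order is prime to $p$. If $o$ is non-trivial, both groups in (2.8) vanish. If $o$ is trivial, restriction to a Sylow $p$-subgroup $G_p$ is an isomorphism on cohomology. The group $G_p$ is cyclic and contains $C$, so it acts freely on $S(W)$. Therefore the Euler class restricts to a non-zero multiple of a power of the polynomial generator of $H^*(G_p)$, and (2.8) is bijective for $j\ge i(\gamma)$. Now apply (2.7) to $e_\delta$. ∎

The only topological input concerns the loop space of a sphere. For $k\ge2$ put
$$\varepsilon=\begin{cases}0,&k\text{ even},\\ 1,&k\text{ odd},\end{cases}\qquad q=(1+\varepsilon)p. \tag{2.9}$$
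Then $q-1\equiv k\equiv\varepsilon\pmod 2$.

**Proposition 2.3.** *Let $p>k$, and let $L$ be the set of loops on the unit sphere $S^k$ with $\sqrt E\le(2q+1)\pi$. Let $0\ne y\in H^k(S^k)$. Then the class $y\,u^{(q-1-k)/2}\in H^{q-1}_{S^1}(S^k)$ on the constant loops does not extend to $H^{q-1}_{S^1}(L)$.*

**Proof.** The closed geodesics of $S^k$ outside $L$ have index at least $(2q+1)(k-1)>q$. So every class in $H^{q-1}_{S^1}(L)$ extends to $\Lambda S^k$. Our class is non-zero and vanishes at a base point $*$. It is therefore enough to prove that $H^{q-1}_{S^1}(\Lambda S^k,*)=0$.

By the theorem of Carlsson and Cohen [CaC], for a connected based complex $X$ the space $ES^1_+\wedge_{S^1}\Lambda\Sigma X$ is stably equivalent to $\bigvee_{w\ge1}E(\mathbf Z/w)_+\wedge_{\mathbf Z/w}X^{\wedge w}$. For $X=S^{k-1}$ this gives
$$H^j_{S^1}(\Lambda S^k,*)=\bigoplus_{w\ge1}H^{j-w(k-1)}(\mathbf Z/w;o_w),$$
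where a generator of $\mathbf Z/w$ acts on $o_w$ by $(-1)^{(k-1)(w-1)}$.

If $p\mid w$, the summand starts in degree $w(k-1)\ge p(k-1)\ge q$. If $p\nmid w$, it can be non-zero only in degree $w(k-1)$, and only when $(k-1)(w-1)$ is even. That degree is then congruent to $k-1$ modulo $2$, whereas $q-1\equiv k$. So no summand contributes in degree $q-1$. ∎

We end this section with perturbations of the metric. Here $g$ is again arbitrary.

**Proposition 2.4.** *Let $c_1,\dots,c_N$ be geometrically distinct prime closed geodesics of $g$, and let $\mathcal W$ be a neighborhood of $g$.*

*(i) If all $c_j$ are non-degenerate, then every metric near $g$ has at least $N$ geometrically distinct non-degenerate prime closed geodesics.*

*(ii) For some metric in $\mathcal W$, all $c_j$ are non-degenerate closed geodesics.*

*(iii) If $c_1$ is not hyperbolic, then some metric in $\mathcal W$ has at least $N+1$ geometrically distinct prime closed geodesics.*

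**Proof.** We use the usual finite-dimensional model. Given $c$ and $\gamma\in\Gamma_c$ with $m(\gamma)\ge1$, choose a fine subdivision of $[0,m(\gamma)\ell]$. In charts along $c$, choose small discs normal to $c$ at the subdivision points, and identify the last disc with the first by $\gamma$. Let $\mathcal L_g$ be the length of the broken geodesic with one vertex on each disc.

This is a smooth function near the origin of a Euclidean space, and it depends continuously on $g$. Its critical points near $0$ are closed geodesics near $c$. Its Hessian at $0$ has the index and nullity of $h^{\gamma,1}$. Near $\dot c(0)$, the preimage of the orbit $c$ in a chart of $SQ$ is a single flow line. Hence a critical point close to $0$, but different from $0$, gives a periodic orbit close to $c$ and different from $c$.

Part (i) now follows from the implicit function theorem. Orbits close to geometrically distinct orbits are geometrically distinct.

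For (ii) and (iii), note that in a small convex chart the preimage of the union of the curves $c_j$ is a finite union of geodesic segments. Two different segments meet in at most one point, and no segment belongs to two of the $c_j$. So each $c_j$ has a point at which, in a small chart centered there, this preimage is a single segment $\sigma$. This segment is invariant under the local group.

Let $\chi\ge0$ be a radial cut-off function in this chart, positive at the center. Then $\varphi_j=\chi\cdot\operatorname{dist}(\cdot,\sigma)^2$ defines a smooth function on $Q$. It vanishes near the other geodesics, and it vanishes together with its differential along $c_j$. Thus $c_1,\dots,c_N$ remain geodesics of
$$g_s=e^{2s\varphi_j}g .$$
The index forms of $c_j$ become
$$h_s^{\gamma,\omega}(\xi)=h^{\gamma,\omega}(\xi)+s\int_0^{m(\gamma)\ell}\operatorname{Hess}\varphi_j(\xi,\xi)\,dt .$$
The added form is non-negative. It is positive on every non-zero normal Jacobi field of $g_s$, because such a field cannot vanish on an interval. So for fixed $\gamma$ and $\omega$ we have:

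$(*)$ *The index of $h_s^{\gamma,\omega}$ is non-increasing in $s$. The values of $s$ at which this form is degenerate are isolated, and the index drops strictly across each of them.*

Applying $(*)$ with $\gamma=\tau$ and $\omega=1$ to each $c_j$ in turn proves (ii).

For (iii) take $j=1$, and let $\omega_0$ be an eigenvalue of $P_\tau$ of modulus one. Choose $\eta>0$ such that $g_s\in\mathcal W$ for $|s|\le2\eta$, and such that $h_s^{\tau,\omega_0}$ is non-degenerate for $0<|s|\le\eta$. By $(*)$, the index of $h_{-\eta}^{\tau,\omega}$ exceeds that of $h_\eta^{\tau,\omega}$ for $\omega=\omega_0$. Both forms are non-degenerate there, so the same holds for all $\omega$ near $\omega_0$.

Choose such an $\omega$ with $\omega^r=1$ for some $r\ge1$, and put $\gamma=\tau^r$. By (2.2) and $(*)$, the index of $\gamma$ for $g_{-\eta}$ exceeds its index for $g_\eta$. By $(*)$ again, there are $s_-<s_+$ in $[-2\eta,2\eta]$ such that $0$ is a non-degenerate critical point of both $\mathcal L_{g_{s_-}}$ and $\mathcal L_{g_{s_+}}$, with different indices.

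Suppose that some closed ball about $0$ contained no other critical point of $\mathcal L_{g_s}$ for any $s\in[s_-,s_+]$. Then the critical groups at $0$ would be independent of $s$, by their homotopy invariance (Chapter I, Section 5 of [Cha]). This is impossible, since the two indices differ. Hence there are non-zero critical points arbitrarily close to $0$, for suitable $s\in[s_-,s_+]$. Such a point gives a closed geodesic of $g_s$ that is geometrically distinct from $c_1,\dots,c_N$. ∎

## 3 Proof of main theorems

We begin with Theorem 1.3, on which Theorem 1.2 depends.

**Proof of Theorem 1.3.** As for manifolds (cf. [WaW]), we pass to the universal covering, which is a compact orbifold. The Poincaré maps of its closed geodesics are Poincaré maps of closed geodesics of $Q$, so they are hyperbolic. At most $|\pi_1(Q)|$ periodic orbits lie over a given one, and projection does not increase least periods. So we may assume that $\pi_1(Q)$ is trivial.

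**Step 1.** *There are $k\ge2$, a smooth map $f:S^k\to Q$ and a class $x\in H^k(|Q|;\mathbf Z)$ with $d=\langle f^*x,[S^k]\rangle\ne0$.*

The classifying space $BQ$ is simply connected and has the rational homology of $|Q|$. Since $Q$ is orientable, $H_n(|Q|;\mathbf Q)\ne0$. By the rational Hurewicz theorem, for some $k\ge2$ there is a map $S^k\to BQ$ that is non-zero on $H_k(\,\cdot\,;\mathbf Q)$.

Let $\mathrm{Fr}(Q)$ be the orthonormal frame manifold, so that $BQ=\mathrm{Fr}(Q)\times_{O(n)}EO(n)$. Our map is homotopic to a smooth map into the manifold $\mathrm{Fr}(Q)\times_{O(n)}V$, where $V$ is a highly connected Stiefel manifold. Composing with the projection to $Q$ gives $f$. The class $x$ exists because $|Q|$ is a compact polyhedron.

Now fix a prime $p>\max\{\nu,k,|d|\}$, and define $\varepsilon$ and $q$ by (2.9). Let $A$ be a Lipschitz constant of $f$. Choose a regular value $b>a_0$ with
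$$A(2q+1)\pi\le b\le C_0\,p,$$
where $C_0$ is independent of $p$. Reduce $x$ modulo $p$ and put
$$z_0=(\beta^*x)\,u^{(q-1-k)/2}\in H^{q-1}_{S^1}(\Lambda_{a_0}).$$
This is defined because the map $\beta$ of (2.1) is invariant.

**Step 2.** *The class $z_0$ does not extend to $\Lambda_b$.*

Composition with $f$ is an equivariant map $L\to\Lambda_b$. It would pull an extension back to a class on $L$ whose restriction to the constant loops is $(f^*x)\,u^{(q-1-k)/2}$. Since $p\nmid d$, this contradicts Proposition 2.3.

**Step 3.** *There is a critical circle $\gamma$ in $\Lambda_b$ with $i(\gamma)=q$ and $p\nmid m(\gamma)$.*

Suppose there is none. We show by induction over the critical levels that, for each regular $a\in[a_0,b]$, the class $z_0$ has an extension $z\in H^{q-1}_{S^1}(\Lambda_a)$ with
$$\kappa_\varepsilon(z)=0\quad\text{in }H^\varepsilon(\Lambda_{a/p}). \tag{3.1}$$
For $a=b$ this contradicts Step 2.

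For $a=a_0$ we have $\kappa(z_0)=((\beta\psi)^*x)\,u^{(q-1-k)/2}$. Its only coefficient has degree $k>\varepsilon$, so (3.1) holds.

Let $z$ be given at the level $a$. Let $a'\le b$ be a larger regular value, with exactly one critical value in $(a,a')$. The obstruction to extending $z$ is its coboundary
$$\partial z\in H^q_{S^1}(\Lambda_{a'},\Lambda_a)=\bigoplus_\gamma H^q_{S^1}(e_\gamma).$$
Since $\kappa$ commutes with $\partial$, (3.1) gives $\kappa_{\varepsilon+1}(\partial z)=0$. If $\varepsilon=1$, then also $\kappa_0(\partial z)=0$, because a coboundary has no component of degree $0$. Thus
$$\kappa_r(\partial z)=0\qquad\text{for all } r\le\varepsilon+1\text{ with } r\equiv q\ (\mathrm{mod}\ 2). \tag{3.2}$$
We examine the components of $\partial z$.

* If $p\nmid m(\gamma)$, then $i(\gamma)\ne q$ by assumption. The summand vanishes by Proposition 2.2 (i).
* If $\gamma=\delta^p$ and $i(\delta)>\varepsilon+1$, then $p\,i(\delta)>q$. The summand vanishes by Proposition 2.2 (ii).
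* If $\gamma=\delta^p$ and $i(\delta)\le\varepsilon+1$, then $\kappa$ is injective on the summand by Proposition 2.2 (ii). By (2.5), its target involves only degrees $r\le\varepsilon+2$ with $r\equiv q\equiv\varepsilon+1 \pmod 2$, and hence only degrees $r\le\varepsilon+1$. The component vanishes by (3.2).

So $\partial z=0$, and $z$ has an extension $z'\in H^{q-1}_{S^1}(\Lambda_{a'})$.

It remains to restore (3.1). The class $\kappa_\varepsilon(z')$ vanishes on $\Lambda_{a/p}$. It is therefore the image of a class
$$v\in H^\varepsilon(\Lambda_{a'/p},\Lambda_{a/p})=\bigoplus_\delta H^\varepsilon(e_\delta).$$
By (2.5), only those $\delta$ with $i(\delta)\le\varepsilon$ contribute. For these we have $p\,i(\delta)\le p\varepsilon\le q-1$. By Proposition 2.2 (ii), there is $\zeta\in H^{q-1}_{S^1}(\Lambda_{a'},\Lambda_a)$ with $\kappa_\varepsilon(\zeta)=v$. Subtracting the image of $\zeta$ from $z'$ gives an extension of $z$ that satisfies (3.1) at the level $a'$. This completes the induction.

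**Step 4.** *Counting.*

Let $c$ be the prime closed geodesic underlying the circle $\gamma$ of Step 3. By (2.3), $m(\gamma)\,i(c)=q$. Since $p\nmid m(\gamma)$, we obtain
$$i(c)\in\{p,2p\},\qquad \ell(c)\le C_0\,p .$$
The number $i(c)$ does not change when $c$ is reversed. Hence different odd primes give geometrically distinct closed geodesics. So $N_g(T)$ is at least the number of primes $p\le T/C_0$, minus a constant. Chebyshev's estimate for the number of primes finishes the proof. ∎

**Proof of Theorem 1.2.** We distinguish two cases.

**Case 1.** *$\pi_1(Q)$ is finite.*

Let $\mathcal U_N$ be the set of metrics with at least $N$ geometrically distinct non-degenerate prime closed geodesics. It is open by Proposition 2.4 (i). We claim that it is dense.

Otherwise some non-empty open set $\mathcal W$ is disjoint from $\mathcal U_N$. By Proposition 2.4 (ii), every metric in $\mathcal W$ has fewer than $N$ geometrically distinct prime closed geodesics. Choose $g\in\mathcal W$ for which their number is maximal. By Proposition 2.4 (iii) and maximality, all closed geodesics of $g$ are hyperbolic. Then $g$ has infinitely many of them by Theorem 1.3, a contradiction.

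So every $\mathcal U_N$ is open and dense. Each metric in $\bigcap_N\mathcal U_N$ has infinitely many geometrically distinct prime closed geodesics.

**Case 2.** *$\pi_1(Q)$ is infinite and residually finite.*

Here the conclusion holds for every metric. Suppose that $g$ has finitely many prime closed geodesics. Then so does its lift to any finite covering.

The images of the local groups in $\pi_1(Q)$ form finitely many conjugacy classes of finite subgroups. By residual finiteness, we may pass to a finite covering in which all local groups map trivially to the fundamental group. Then constant loops are null-homotopic, and the image of each $\Gamma_c$ in $\pi_1(Q)$ is cyclic. The energy attains its minimum on each component of $\Lambda$. Hence $\pi_1(Q)$ is the union of the conjugates of finitely many cyclic subgroups.

By [BCEL], an infinite residually finite group with this property is infinite cyclic or infinite dihedral. So a further finite covering has fundamental group $\mathbf Z$. By [GuH], a compact Riemannian orbifold of dimension greater than one with infinite abelian fundamental group has infinitely many geometrically distinct closed geodesics. This contradiction completes the proof. ∎
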